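# A short proof of the strong equivalence theorem for logic programs with ordered disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambidis, Nomikos and Rondogiannis proved that two logic programs with ordered disjunction are strongly equivalent exactly when they have the same four-valued models. We give a short, self-contained proof. It uses one separating context, with one fresh atom and at most one rule containing ordered disjunction. Neither the atom nor the rule can be dispensed with in general. The same device answers their question about collapsed strong equivalence.

## 1. Previous results and what is new

Lifschitz, Pearce and Valverde [6] proved that strong equivalence of ordinary logic programs is equivalence in the logic of here-and-there. Turner [7] gave a short proof in terms of reducts. The theorem was recently extended to higher-order programs without ordered disjunction [2].

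Logic programs with ordered disjunction (LPODs) are due to Brewka [1]. Faber, Tompits and Woltran [5] characterized their strong equivalence under the original semantics. For the four-valued semantics of Charalambidis, Rondogiannis and Troumpoukis [4], the characterization is the following.

**Theorem 1** (Charalambidis, Nomikos and Rondogiannis [3]). *For LPODs $P_1,P_2$, the following are equivalent.*

- (a) *$P_1$ and $P_2$ have the same four-valued models.*
- (b) *For every LPOD $C$, the programs $P_1\cup C$ and $P_2\cup C$ have the same most-preferred answer sets.*
- (c) *For every LPOD $C$, the programs $P_1\cup C$ and $P_2\cup C$ have the same answer sets.*

The main theorem of [3] is (a)⇔(b), and its second theorem is (a)⇔(c). The only previous proof I know is the one in [3]. It starts from an interpretation that separates the programs and builds one of two contexts $C$. Each of the $k$ atoms of value $F^*$ receives two fresh atoms and two rules. Minimality is proved separately for each context, and a further case analysis handles preference.

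**The new ingredient** is the pair of rules
$$a_1\times\dots\times a_k\times t\leftarrow\qquad\qquad t\leftarrow\mathit{not}\ t,$$
where $t$ is fresh. The second rule demands that $t$ be true but cannot justify it. The first justifies $t$ only if all the $a_j$ have value $F^*$. So every answer set gives all the $a_j$ the value $F^*$, which disposes of preference. A single computation of models then replaces both minimality arguments.

| | Proof in [3] | Proof here |
|---|---|---|
| Context constructions, each with a minimality argument | 2 | 1 |
| Fresh atoms | $2k$ or $2k+1$ | 1 |
| Rules that control $F^*$ | $2k$ | 2 |
| Rules containing $\times$ | $k$ | at most 1 |

Some ideas are inherited. The facts and the rules $x\leftarrow y$ in our context come from [6, 7]. From [3] we take the passage from $M$ to $M^+$, the use of an ordered fact to produce $F^*$, and the test of minimality by lowering a fresh atom to $T^*$.

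Section 3 is the whole proof of Theorem 1 and uses only the definitions. Sections 4 and 5 give two further results, which are new to my knowledge and are not needed for Theorem 1.

## 2. Definitions

We follow [3]. Fix a countably infinite set of atoms. An *LPOD*, or *program*, is a finite set of rules
$$c_1\times\dots\times c_n\leftarrow \ell_1,\dots,\ell_m\qquad(n\ge1,\ m\ge0),$$
where each $c_i$ is an atom and each $\ell_j$ is an atom $x$ or its negation $\mathit{not}\ x$. A program is *normal* if $n=1$ in every rule.

An *interpretation* $I$ assigns to each atom one of the values
$$F<F^*<T^*<T.$$
Rules are evaluated as follows.

- The value of $\mathit{not}\ x$ is $T$ if $I(x)\le F^*$, and $F$ otherwise.
- The value of a body is the minimum of the values of its literals, or $T$ if it is empty.
- The value of a head is the first of $I(c_1),\dots,I(c_n)$ that differs from $F^*$, or $F^*$ if there is none.

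A rule is *satisfied* if the value of its head is at least that of its body. We call $I$ a *model* of $P$, written $I\models P$, if it satisfies every rule of $P$.

A second, partial order $\preceq$ on the values is generated by
$$F\prec F^*,\qquad F\prec T^*\prec T.$$
It extends pointwise to interpretations. The words *below*, *smaller* and *minimal* refer to this order. A minimal model of $P$ gives the value $F$ to all atoms not in $P$, so we may identify it, as usual, with its restriction to the atoms of $P$.

An interpretation is *solid* if it never takes the value $T^*$. An *answer set* is a minimal model that is also solid. Put $I^*=\{x: I(x)=F^*\}$. An answer set $I$ of $P$ is *most-preferred* if no answer set $N$ of $P$ has $N^*\subsetneq I^*$.

## 3. Proof of Theorem 1

Answer sets and most-preferred answer sets are determined by the set of models. Hence (a) implies (b) and (c).

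For the converses, let $v\mapsto v^+$ send $T^*$ to $T$ and fix the other three values. Apply it pointwise to interpretations. Then
$$I\models P\quad\Longrightarrow\quad I^+\models P.\tag{$\dagger$}$$
Indeed, the map preserves $\le$, and it changes neither the set $I^*$ nor the value of any $\mathit{not}\ x$. So the head and body values $h\ge b$ of a rule become $h^+\ge b^+$.

Suppose that (a) fails. Choose an interpretation $M$ that is a model of exactly one of the two programs, and choose it solid if possible. Say $M\models P_1$ and $M\not\models P_2$. Let $X$ be the set of atoms of $P_1\cup P_2$, and fix an atom $t\notin X$. We may assume that $M(t)=T$ and that $M$ is $F$ outside $X\cup\{t\}$.

Write $M^*=\{a_1,\dots,a_k\}$, and let $C$ consist of the rules
$$
\begin{array}{lll}
(1)& x\leftarrow & \text{for all }x\in X\text{ with }M(x)=T,\\[2pt]
(2)& x\leftarrow y\quad\text{and}\quad x\leftarrow\mathit{not}\ x\qquad & \text{for all }x,y\in X\text{ with }M(x)=M(y)=T^*,\\[2pt]
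(3)& a_1\times\dots\times a_k\times t\leftarrow & \text{(the fact }t\leftarrow\text{ if }k=0),\\[2pt]
(4)& t\leftarrow\mathit{not}\ t. &
\end{array}
$$
Note that a rule $x\leftarrow\mathit{not}\ x$ is satisfied exactly when $x$ has value $T^*$ or $T$.

**Claim 1.** *The models $N\preceq M^+$ of $C$ are exactly $M$ and $M^+$.*

*Proof.* We have $M\preceq M^+$. Also $M\models C$ by inspection, so $M^+\models C$ by $(\dagger)$.

Conversely, let $N\preceq M^+$ be a model of $C$. Where $M$ is $F$, so is $N$. Each $N(a_j)$ is $F$ or $F^*$, so (3) forces $N(a_j)=F^*$ for all $j$, and $N(t)=T$. By (1), $N$ is $T$ wherever else $M$ is $T$. There remain the atoms where $M$ is $T^*$. By (2), $N$ makes them all $T^*$ or all $T$. Thus $N=M$ or $N=M^+$. ∎

**Claim 2.** *Every answer set $N$ of $P_i\cup C$, for $i=1,2$, satisfies $M^*\subseteq N^*$.*

*Proof.* By (4) and solidity, $N(t)=T$. Lower the value of $t$ to $T^*$. By minimality some rule now fails. Rule (4) still holds, and the only other rule containing $t$ is (3). So the value of the head of (3) has changed, which is possible only if $N(a_j)=F^*$ for all $j$. ∎

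By Claim 1, $M^+$ is an answer set of exactly one of $P_1\cup C$ and $P_2\cup C$:

- If $M$ is solid, then $M^+=M$ is an answer set of $P_1\cup C$, and it is not even a model of $P_2$.
- Otherwise, by the choice of $M$, the programs $P_1$ and $P_2$ have the same solid models. So $M^+$ is a model of both, by $(\dagger)$. The only smaller model of $C$ is $M$, which satisfies $P_1$ but not $P_2$. Hence $M^+$ is an answer set of $P_2\cup C$ but not of $P_1\cup C$.

Since $(M^+)^*=M^*$, Claim 2 shows that this answer set is most-preferred. So (b) and (c) both fail. ∎

## 4. The fresh atom and the ordered rule are necessary

**Proposition 2.** *The programs $P_1=\{p\leftarrow q,\mathit{not}\ q\}$ and $P_2=\emptyset$ have different models. However, if $C$ is normal, or contains no atoms other than $p$ and $q$, then $P_1\cup C$ and $P_2\cup C$ have the same answer sets, and hence the same most-preferred answer sets.*

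*Proof.* An interpretation $I$ violates $P_1$ exactly when $I(p)=F$ and $I(q)=F^*$. Suppose such an $I$ is a model of $C$. Obtain $I^-$ from it by replacing $F^*$ with $F$ everywhere. Then $I^-\prec I$ and $I^-\models P_1$.

We check that $I^-\models C$. The replacement $v\mapsto v^-$ preserves $\le$ and the values of negated atoms, so a body value $b$ becomes $b^-$.

- If $C$ is normal, a head value $h\ge b$ becomes $h^-\ge b^-$.
- If $C$ contains only $p$ and $q$, then every head, and hence every body, has value at most $F^*$ under $I$. So every body has value $F$ under $I^-$.

Thus every model of $C$ either is a model of $P_1\cup C$ or has one below it. Hence $C=P_2\cup C$ and $P_1\cup C$ have the same minimal models. ∎

## 5. Collapsed strong equivalence

Section 5 of [3] calls $P_1$ and $P_2$ *collapsed strongly equivalent* if, for every LPOD $C$, the most-preferred answer sets of $P_1\cup C$ and $P_2\cup C$ become identical when $F^*$ is replaced by $F$. In other words, only the atoms of value $T$, the *true* atoms, are observed. The logical characterization of this notion is left open there.

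**Theorem 3.** *Two LPODs are collapsed strongly equivalent if and only if they have the same four-valued models.*

*Proof.* Programs with the same models are collapsed strongly equivalent by Theorem 1.

Suppose the models differ. Take $C$ and $K=M^+$ from Section 3. Name the two programs $P_i\cup C$ as $Q$ and $Q'$, so that $K$ is a most-preferred answer set of $Q$ and is not an answer set of $Q'$.

If no most-preferred answer set of $Q'$ has the same true atoms as $K$, then $C$ separates the programs after collapsing. Otherwise let $N$ be such an answer set. We have $K^*\subseteq N^*$ by Claim 2. Since $K\ne N$ and both are solid,
$$K^*\subsetneq N^*=\{b_1,\dots,b_m\}.$$
Take fresh atoms $s,u$, and let $S$ consist of the two rules
$$b_1\times\dots\times b_m\times s\leftarrow\mathit{not}\ u,\qquad\qquad u\leftarrow\mathit{not}\ s.$$
Let $K_u$ be $K$ with $u$ set to $T$, and let $N_s$ be $N$ with $s$ set to $T$. We make two observations.

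(i) *$K_u$ is an answer set of $Q\cup S$, and $N_s$ is an answer set of $Q'\cup S$.* Both are solid models. A model below $K_u$ agrees with $K$ outside $\{s,u\}$, by minimality of $K$. It gives $s$ the value $F$, so the second rule gives $u$ the value $T$. Likewise, a model below $N_s$ agrees with $N$ outside $\{s,u\}$. It gives $u$ the value $F$, so the first rule gives $s$ the value $T$.

(ii) *If $L$ is an answer set of $Q\cup S$ or $Q'\cup S$ with $L(s)=T$, then $N^*\subseteq L^*$.* As in Claim 2, lowering $s$ to $T^*$ must violate the first rule of $S$. This requires $L(b_j)=F^*$ for all $j$.

Since $(K_u)^*=K^*\subsetneq N^*$, observations (i) and (ii) show that $s$ is true in no most-preferred answer set of $Q\cup S$. It therefore suffices to show that $N_s$ is a most-preferred answer set of $Q'\cup S$.

Suppose instead that an answer set $L$ of $Q'\cup S$ has $L^*\subsetneq (N_s)^*=N^*$. By (ii) and solidity, $L(s)\le F^*$, so $L(u)=T$. With $u$ true, $S$ is satisfied whatever values the other atoms take. Let $L_0$ be $L$ with $s$ and $u$ reset to $F$. It is a solid model of $Q'$. It is also minimal: a smaller model of $Q'$, given the values of $L$ on $s$ and $u$, would be a model of $Q'\cup S$ smaller than $L$. So $L_0$ is an answer set of $Q'$ with $L_0^*\subseteq L^*\subsetneq N^*$. This contradicts the fact that $N$ is most-preferred.

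Hence the context $C\cup S$ separates $P_1$ and $P_2$ after collapsing. ∎
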